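\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LS}{(\!(t^{-1})\!)}

\begin{document}
\title{Optimal constants in the $P(t)$-adic Littlewood problem for polynomials $P(t)$ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Sprang disproved the $P(t)$-adic Littlewood conjecture in odd characteristic, with a constant that decays exponentially in $\deg P(t)$.
Over any non-prime finite field $\F_q$ of odd characteristic $p$, we construct counterexamples with the largest possible constant $1/2$.
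We do so for every irreducible $P(t)$ of degree at most $q/(2p^3)$, and for explicit families of irreducible $P(t)$ of unbounded degree.
\end{abstract}

\section{Introduction}

Littlewood asked whether $\inf_{n\geqslant 1} n\lVert n\alpha\rVert\lVert n\beta\rVert=0$ for all real $\alpha$ and $\beta$, where $\lVert\cdot\rVert$ is the distance to $\mathbb{Z}$.
De Mathan and Teuli\'e \cite{dMT} proposed the variant in which $\lVert n\beta\rVert$ is replaced by a $p$-adic absolute value $|n|_p$.
Both questions are open.
This paper concerns the counterpart of the second one for formal Laurent series.

Let $\K$ be a field.
For $\Gamma\in\K\LS$, let $\deg\Gamma$ be the largest exponent of $t$ occurring in $\Gamma$, with $\deg 0=-\infty$.
Put $|\Gamma|=2^{\deg\Gamma}$, and let $\langle\Gamma\rangle$ be the sum of the terms of $\Gamma$ with negative exponent.
For a nonconstant $P\in\K[t]$ and a nonzero $Q\in\K[t]$, put $|Q|_P=|P|^{-b}$, where $P^b$ is the largest power of $P$ dividing $Q$.
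The \emph{Littlewood constant} of $\Gamma$ is
\[
c_P(\Gamma)=\inf_{Q\in\K[t]\setminus\{0\}}|Q|\cdot|Q|_P\cdot|\langle Q\Gamma\rangle|.
\]
The choice $Q=1$ shows that $c_P(\Gamma)\leqslant 1/2$.

\begin{conjecture}[the $P(t)$-adic Littlewood conjecture \cite{dMT}]\label{conj}
If $P\in\K[t]$ is irreducible, then $c_P(\Gamma)=0$ for every $\Gamma\in\K\LS$.
\end{conjecture}

It has been known since \cite{dMT} that Conjecture \ref{conj} fails over infinite fields, so we consider finite fields only.
Counterexamples were found by Adiceam, Nesharim and Lunnon \cite{ANL} in characteristic $3$, by Garrett and Robertson \cite{GR} in characteristics $5$, $7$ and $11$, and by Adiceam and Badziahin \cite{AB} in all characteristics congruent to $3$ modulo $4$.
Lai and Sprang \cite{LS} then treated every odd characteristic $p$.
For each irreducible $P$, they gave a series with
\begin{equation}\label{eqn:LS}
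c_P(\Gamma)\geqslant 2^{-2^{r+1}\deg P},\qquad r=v_2(p-1).
\end{equation}
Badziahin, Pavlenkov and Zorin \cite{BPZ} have since extended their construction to an uncountable family.

The passage from $t$ to a general $P$ in \cite{LS} uses an identity of Robertson \cite{Rob}, namely $c_P(\Gamma(P))=c_t(\Gamma)^{\deg P}$.
A counterexample obtained in this way has constant at most $2^{-\deg P}$, however good the initial series is.
We replace the substitution by an operation which, for many $P$, loses nothing.
Our main result is as follows.
Every irreducible polynomial has the form required in it, with $k=0$ and $G=P$.

\begin{theorem}\label{thm:main}
Let $\K=\F_q$ have odd characteristic $p$.
Let
\[
P=G\circ T_1\circ\cdots\circ T_k
\]
be irreducible over $\K$, where $k\geqslant 0$, $G\in\K[t]$, and $T_1,\dots,T_k\in\K[t]$ are quadratic.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $q>p$ and that one of the following holds:
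\begin{enumerate}
\item[\textup{(a)}] $\deg G=1$;
\item[\textup{(b)}] $\deg G\leqslant q/(2p^3)$;
\item[\textup{(c)}] $G=c+\lambda(U^2-\zeta W^2)$, where $c,\lambda\in\K^{\times}$, the element $\zeta\in\K$ is not a square, $U,W\in\K[t]$ are coprime, $0\leqslant\deg W<\deg U$, and $W/U=[0;a_1,\dots,a_m]$ with every $a_i$ of degree one.
\end{enumerate}
Then there exists $\Gamma\in\K\LS$ such that
\[
\inf_{Q\in\K[t]\setminus\{0\}}|Q|\cdot|Q|_P\cdot|\langle Q\Gamma\rangle|=\frac12 .
\]
\item[\textup{(ii)}] Suppose only that $q\geqslant 5$, or $\deg G\geqslant 2$, or $k=0$.
Then there exists $\Gamma\in\K\LS$ such that $c_P(\Gamma)\geqslant 2^{-2\deg G}$.
\end{enumerate}
\end{theorem}

The conclusion of (i) is best possible.
It says that every partial quotient of every series $\langle P^b\Gamma\rangle$, $b\geqslant 0$, has degree one.
In the case excluded from (ii), one can absorb $T_1$ into $G$ and obtain the constant $1/16$.

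\begin{remark}
Over $\F_{3^{10}}$, case (b) gives the constant $1/2$ for all irreducible $P$ of degree at most $1093$.
At that degree, \eqref{eqn:LS} gives $2^{-4372}$.

For examples of unbounded degree, let $g$ be the minimal polynomial over $\F_q$ of a generator $\gamma$ of $\F_{q^2}^{\times}$.
Since $\gamma$ is a non-square and $q^2\equiv 1\pmod 4$, the binomial $t^{2^j}-\gamma$ is irreducible over $\F_{q^2}$.
Hence $g(t^{2^j})$ is irreducible over $\F_q$ for every $j\geqslant 0$, and it is a composition of quadratics.
So every non-prime finite field of odd order has infinitely many irreducible $P$ for which the constant $1/2$ is attained.
\end{remark}

If $P$ is not required to be irreducible, as in the more general mixed problem of \cite{dMT}, then the construction behind case (c) reaches exponentially many polynomials of each large even degree.

\begin{theorem}\label{thm:count}
Let $\K=\F_q$ have odd characteristic $p$, with $q>p$, and fix an integer $h\geqslant 1$.
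As $n\to\infty$ through even integers, at least
\[
q^{\,n-o(n)}\,(1-1/q)^{n/(2h)}
\]
of the $q^n$ monic polynomials $P$ of degree $n$ admit a series $\Gamma$ with $c_P(\Gamma)\geqslant 2^{-h}$.
\end{theorem}

\begin{remark}
The natural complete statement is that, over a fixed finite field of odd order, all irreducible $P$ admit counterexamples with one and the same constant.
We have not been able to prove this.
For non-prime fields, Lemma \ref{lem:transfer} reduces it to a simultaneous form of Zaremba's problem for polynomials.
We also do not decide whether the constant $1/2$ can occur over prime fields, and we prove nothing in characteristic $2$.
\end{remark}

Our counterexamples in (i) are built by steps of the form
\[
\Psi(t)\longmapsto \frac{\Psi(H(t))-\xi(t)}{H(t)-c}.
\]
The substitution multiplies the degrees of the partial quotients by $\deg H$, and a suitable residue $\xi$ modulo $H-c$ breaks them up again.
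Several ingredients come from earlier work.
Proposition \ref{prop:descent} is a variant of the descent of Lai and Sprang \cite{LS}, which combines the map $t\mapsto t^2$ with a non-square.
Counting arguments like the one for case (b) are familiar from work on Zaremba's problem for polynomials; see \cite{Nie,Bla,Fri}.
Case (c) uses the link between square roots modulo $R$ and representations of $R$ as a norm, as in the proofs of the two-square theorem by Hermite and Serret.

Section \ref{sec:reduction} deduces both theorems from three propositions.
These are proved in Sections \ref{sec:start} and \ref{sec:good}.

\section{Reduction to three key propositions}\label{sec:reduction}

From now on, $\K=\F_q$ has odd characteristic $p$.
We recall some standard facts on continued fractions; see \cite{Sch}.
Let $\Psi\in\K\LS$ be irrational, with convergents $A_j/B_j$ for $j\geqslant 0$.
Put $(A_{-1},B_{-1})=(1,0)$ and $d_j=\deg B_j$.
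Then $0=d_0<d_1<\cdots$, and
\begin{equation}\label{eqn:cf}
A_jB_{j-1}-A_{j-1}B_j=\pm1\quad(j\geqslant 0),\qquad
\deg(B_j\Psi-A_j)=-d_{j+1}\quad(j\geqslant -1).
\end{equation}
The partial quotients of $\langle\Psi\rangle$ have degrees $d_{j+1}-d_j$, $j\geqslant 0$.
By Legendre's theorem, if $Q\neq 0$ and $\deg Q+\deg(Q\Psi-S)<0$ for polynomials $Q,S$, then $(S,Q)$ is a polynomial multiple of some $(A_j,B_j)$.
The same facts hold for rational $\Psi$, except that the expansion ends at the index where $B_j\Psi-A_j=0$.

Define
\[
\Delta(\Psi)=\sup\bigl\{-\deg Q-\deg(Q\Psi-S)\ :\ Q,S\in\K[t],\ Q\neq 0\bigr\}.
\]
This is infinite for rational $\Psi$, and equals $\sup_{j\geqslant 0}(d_{j+1}-d_j)$ otherwise.
It does not change when we extend the ground field, add a polynomial to $\Psi$, or multiply $\Psi$ by a nonzero constant.
Substituting a nonconstant polynomial $H$ into the continued fraction gives $\Delta(\Psi(H))=\Delta(\Psi)\deg H$.
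Splitting off the largest power of $P$ from $Q$, we also see that, for any nonconstant $P$,
\begin{equation}\label{eqn:cDelta}
c_P(\Gamma)=\inf_{b\geqslant 0}2^{-\Delta(P^b\Gamma)}.
\end{equation}

The first lemma describes approximations to $\Psi(H)$ in terms of the convergents of $\Psi$.

\begin{lemma}\label{lem:coordinates}
Let $\Psi$ be irrational, and let $H\in\K[t]$ have degree $n\geqslant 1$.
Let $A,Q\in\K[t]$ with $Q\neq 0$, and put $E=Q\Psi(H)-A$.
Assume that $\deg Q+\deg E<n$.
Choose $j\geqslant 0$ with $nd_j\leqslant\deg Q<nd_{j+1}$, and write
\[
(A,Q)=X\cdot\bigl(A_j(H),B_j(H)\bigr)+Y\cdot\bigl(A_{j-1}(H),B_{j-1}(H)\bigr),\qquad X,Y\in\K[t].
\]
Then $0\leqslant\deg X<n(d_{j+1}-d_j)$.
Moreover, either $Y=0$ or
\[
\deg X+\deg Y=\deg Q+\deg E.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_i=B_i\Psi-A_i$.
By \eqref{eqn:cf}, the polynomials $X$ and $Y$ exist and satisfy
\[
\pm X=Q\,\varepsilon_{j-1}(H)-E\,B_{j-1}(H),\qquad
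\pm Y=Q\,\varepsilon_j(H)-E\,B_j(H).
\]
In the formula for $X$, the first term has degree $\deg Q-nd_j\geqslant 0$.
The second has degree at most $\deg E+\deg Q-n<0$.
Hence $\deg X=\deg Q-nd_j$.
In the formula for $Y$, the first term has degree $\deg Q-nd_{j+1}<0$.
Hence $Y=0$ or $\deg Y=\deg E+nd_j$.
\end{proof}

Let $R\in\K[t]$ have degree $n\geqslant 1$, let $\Y$ be a subset of $\PP^1(\K)=\K\cup\{\infty\}$, and let $h\geqslant 1$ be an integer.
Given $\xi\in\K[t]$, put $\ell_y=\xi-y$ for $y\in\K$, and $\ell_\infty=1$.
We say that $\xi$ is \emph{$(\Y,h)$-good modulo $R$} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] For every $y\in\Y$, the polynomial $\ell_y$ is coprime to $R$.
\item[(G2)] If $y,y'\in\Y$ are distinct and $X,Y$ are nonzero polynomials with $X\ell_y\equiv Y\ell_{y'}\pmod R$, then $\deg X+\deg Y\geqslant n-h$.
\end{enumerate}

The next lemma takes the place of Robertson's identity.

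\begin{lemma}\label{lem:transfer}
Let $F,H\in\K[t]$ be nonconstant, and let $c\in\K$ with $F(c)\neq 0$.
Let $\Psi\in\K\LS$ satisfy $c_F(\Psi)=1/2$.
Let $\Y\subseteq\PP^1(\K)$ contain $\infty$ and the values at $t=c$ of all convergents of all the series
\[
\Psi_b=F(c)^{-b}F^b\Psi,\qquad b\geqslant 0.
\]
If $\xi$ is $(\Y,h)$-good modulo $H-c$, then
\[
\Gamma=\frac{\Psi(H)-\xi}{H-c}\qquad\text{satisfies}\qquad c_{F\circ H}(\Gamma)\geqslant 2^{-h}.
\]
\end{lemma}

\begin{proof}
Put $R=H-c$ and $n=\deg R$.
Since $F(H)\equiv F(c)\pmod R$, the series $F(c)^{-b}F(H)^b\Gamma$ differs by a polynomial from
\[
\Gamma_b=\frac{\Psi_b(H)-\xi}{R}.
\]
By \eqref{eqn:cDelta}, it is enough to show that $\Delta(\Gamma_b)\leqslant h$ for every $b\geqslant 0$.

Suppose instead that $\deg Q+\deg(Q\Gamma_b-S)<-h$ for some polynomials $Q\neq 0$ and $S$.
Put
\[
A=\xi Q+RS,\qquad E=Q\Psi_b(H)-A=R\,(Q\Gamma_b-S).
\]
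Then $\deg Q+\deg E<n-h$.
We apply Lemma \ref{lem:coordinates} to $\Psi_b$, for which $d_{j+1}-d_j=1$.
It gives $0\leqslant\deg X<n$, and either $Y=0$ or $\deg X+\deg Y<n-h$.
As $H\equiv c$ and $A\equiv\xi Q$ modulo $R$, we have
\[
X\bigl(\xi B_j(c)-A_j(c)\bigr)+Y\bigl(\xi B_{j-1}(c)-A_{j-1}(c)\bigr)\equiv 0\pmod R.
\]
The points $y=A_j(c)/B_j(c)$ and $y'=A_{j-1}(c)/B_{j-1}(c)$ lie in $\Y$, and they are distinct by \eqref{eqn:cf}.
The two brackets above are nonzero constant multiples of $\ell_y$ and $\ell_{y'}$.
If $Y=0$, then (G1) forces $R\mid X$, which is impossible.
If $Y\neq 0$, then (G2) is violated.
\end{proof}

We now state the three key propositions.
The first handles a quadratic substitution when the initial constant is not optimal.

\begin{proposition}\label{prop:descent}
Let $F,P\in\K[t]$ be irreducible, with either $P=F(t^2)$ or $P=F=t$.
Let $\zeta\in\K$ be a non-square with $F(\zeta)\neq 0$.
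Let $e\geqslant 1$ be an integer, let $\Psi\in\K\LS$, and put
\[
\Gamma=\frac{\Psi(t^2)+t}{(t^2-\zeta)^e}.
\]
If a nonzero polynomial $N$ satisfies $|N|\,|N|_P\,|\langle N\Gamma\rangle|<2^{-2e}$, then there is a nonzero polynomial $N_1$ such that
\[
|N_1|\,|N_1|_F\,|\langle N_1\Psi\rangle|<2^{-2e}\qquad\text{and}\qquad |N_1|\,|N_1|_F<|N|\,|N|_P.
\]
\end{proposition}

The second supplies the initial series.
For case (b) of Theorem \ref{thm:main}, it is essential that the size of $\Y_0$ below is bounded independently of $q$.

\begin{proposition}\label{prop:start}
Let $\zeta_0$ be a non-square in $\F_p$, and put
\[
\Lambda=\sum_{i=0}^{\infty}\frac{t^{2^i}}{(t^2-\zeta_0)(t^4-\zeta_0)\cdots(t^{2^{i+1}}-\zeta_0)}\in\F_p\LS.
\]
\begin{enumerate}
\item[\textup{(1)}] We have $\Delta(t^b\Lambda)\leqslant 2$ for every $b\geqslant 0$.
\item[\textup{(2)}] Let $\alpha\in\K\setminus\F_p$ and $\Theta=(\Lambda-\alpha)/(t-1)$.
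Then $c_t(\Theta)=1/2$.
Moreover, there is a set $\Y_0\subseteq\PP^1(\K)$ with at most $p^3+1$ elements which contains $\infty$ and the values at $t=-1$ of all convergents of all the series $(-t)^b\Theta$, $b\geqslant 0$.
\end{enumerate}
\end{proposition}

The third supplies good residues.

\begin{proposition}\label{prop:good}
Let $R\in\K[t]$ have degree $n\geqslant 1$.
\begin{enumerate}
\item[\textup{(1)}] If $\Y\subseteq\PP^1(\K)$ and $3n\cdot\#\Y<2q$, then some $\xi$ is $(\Y,1)$-good modulo $R$.
\item[\textup{(2)}] Suppose that $R=\lambda(U^2-\zeta W^2)$, where $\lambda\in\K^\times$, the element $\zeta\in\K$ is a non-square, $U,W\in\K[t]$ are coprime, and $0\leqslant\deg W<\deg U$.
If all partial quotients of $W/U$ have degree at most $h$, then $\xi\equiv UW^{-1}\pmod R$ is $(\PP^1(\K),h)$-good modulo $R$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}} assuming Propositions \textup{\ref{prop:descent}--\ref{prop:good}}]
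Put $F_i=G\circ T_1\circ\cdots\circ T_i$ for $0\leqslant i\leqslant k$.
Each $F_i$ is irreducible, since a factorization of $F_i$ would give one of $P$.
In particular, $F_i$ has at most one root in $\K$, and it has none if $\deg F_i\geqslant 2$.

(i) We first find a series with constant $1/2$ for $F_0=G$.
In case (a), take $\Theta(G)$.
In case (b), we have
\[
3\deg G\cdot\#\Y_0\leqslant\frac{3q(p^3+1)}{2p^3}<2q.
\]
So Proposition \ref{prop:good}(1) gives a residue which is $(\Y_0,1)$-good modulo $G+1$.
We then apply Lemma \ref{lem:transfer} with $F=t$, $H=G$, $\Psi=\Theta$, $c=-1$ and $\Y=\Y_0$.
In case (c), Proposition \ref{prop:good}(2) gives a residue which is $(\PP^1(\K),1)$-good modulo $G-c$.
We apply the same lemma with this $c$ and with $\Y=\PP^1(\K)$.

Now suppose that $c_{F_{i-1}}(\Psi)=1/2$ for some $\Psi$.
Write $T_i=\lambda(t-a)^2+\mu$.
There are $(q-1)/2\geqslant 2$ non-squares in $\K$, so we can choose a non-square $\zeta$ such that $c=\mu+\lambda\zeta$ is not a root of $F_{i-1}$.
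Then
\[
T_i-c=\lambda\bigl((t-a)^2-\zeta\bigr),
\]
and Proposition \ref{prop:good}(2) applies with $U=t-a$, $W=1$ and $h=1$.
Lemma \ref{lem:transfer}, with $\Y=\PP^1(\K)$, gives a series with constant $1/2$ for $F_i$.
Part (i) follows by induction.

(ii) Put $e=\deg G$.
By Proposition \ref{prop:start}(1), we have $\Delta(G^b\Lambda(G))\leqslant 2e$ for all $b\geqslant 0$.
Hence $c_G(\Lambda(G))\geqslant 2^{-2e}$.
Suppose that $c_{F_{i-1}}(\Psi)\geqslant 2^{-2e}$ for some $\Psi$.
Affine changes of variable preserve Littlewood constants, so we may assume that $T_i=t^2$.
If $q\geqslant 5$ or $\deg G\geqslant 2$, there is a non-square $\zeta$ with $F_{i-1}(\zeta)\neq 0$.
The series $\Gamma$ of Proposition \ref{prop:descent} then satisfies $c_{F_i}(\Gamma)\geqslant 2^{-2e}$.
Part (ii) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:count}} assuming Propositions \textup{\ref{prop:start}} and \textup{\ref{prop:good}}]
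Write $n=2m$ and fix a non-square $\zeta\in\K$.
Consider the reduced fractions $W/U$ with $U$ monic and $\deg W<\deg U=m$ whose partial quotients have degree at most $h$.
For each of them, $P=1+U^2-\zeta W^2$ is monic of degree $n$.
Proposition \ref{prop:good}(2) and Lemma \ref{lem:transfer}, with $F=t$, $H=P$, $\Psi=\Theta$ and $c=1$, give a series with $c_P(\Gamma)\geqslant 2^{-h}$.

There are $(q-1)q^d$ polynomials of degree $d$.
So the number of these fractions is $q^m\sum(q-1)^s$, where the sum runs over all compositions $m=e_1+\cdots+e_s$ with $1\leqslant e_i\leqslant h$.
This sum counts the words in $\K^m$ that end in a nonzero letter and have no $h$ consecutive zeros.
These include all words with nonzero letters in the positions $m,m-h,m-2h,\dots$.
Hence there are at least $q^{n}(1-1/q)^{\lceil m/h\rceil}$ fractions.

Finally, $U+W\sqrt{\zeta}$ is a monic divisor of $P-1$ in $\F_{q^2}[t]$.
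By the divisor bound, a polynomial of degree $n$ over this fixed field has at most $q^{o(n)}$ monic divisors.
Thus each $P$ arises from at most $q^{o(n)}$ fractions, and the theorem follows.
\end{proof}

\section{Proof of the key properties of $\Lambda$ and $\Theta$}\label{sec:start}

\begin{proof}[Proof of Proposition \textup{\ref{prop:descent}}]
Let $R=(t^2-\zeta)^e$, let $S$ be the polynomial part of $N\Gamma$, and let $P^b$ be the largest power of $P$ dividing $N$.
Put
\[
A=RS-tN,\qquad E=N\Psi(t^2)-A=R\,\langle N\Gamma\rangle.
\]
The hypothesis on $N$ says that $|N|\,|E|<|P^b|$.
Consider the identity
\[
A(t)N(-t)-A(-t)N(t)=E(-t)N(t)-E(t)N(-t).
\]
Since $P(-t)=\pm P(t)$, the left-hand side is a polynomial divisible by $P^b$.
The right-hand side has absolute value less than $|P^b|$.
So both sides vanish, and $A/N$ lies in $\K(t^2)$.
We can therefore write
\[
A=D\cdot A_1(t^2),\qquad N=D\cdot N_1(t^2),
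\]
where $D,A_1,N_1\in\K[t]$ and $\gcd(A_1,N_1)=1$.

We have
\[
RS=A+tN=D\cdot\bigl(A_1(t^2)+tN_1(t^2)\bigr).
\]
Modulo $t^2-\zeta$, the last factor equals $A_1(\zeta)+tN_1(\zeta)$, which is nonzero.
Since $t^2-\zeta$ is irreducible, it follows that $R\mid D$.
Also $P\nmid R$, because $F(\zeta)\neq 0$.
Hence $|D|\geqslant|D|\,|D|_P\geqslant 2^{2e}$.
In both cases of the proposition we have $|N_1(t^2)|_P=|N_1|_F^2$.
Consequently,
\begin{align*}
|N|\,|N|_P&\geqslant 2^{2e}\bigl(|N_1|\,|N_1|_F\bigr)^2,\\
|\langle N\Gamma\rangle|&=2^{-2e}\,|D|\,|N_1\Psi-A_1|^2\geqslant|\langle N_1\Psi\rangle|^2.
\end{align*}
Multiplying these gives $\bigl(|N_1|\,|N_1|_F\,|\langle N_1\Psi\rangle|\bigr)^2<2^{-4e}$, which is the first assertion.
The second follows from the first of the two inequalities, since $|N_1|\,|N_1|_F\geqslant 1$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:start}}]
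(1) The $i$-th term of $\Lambda$ has degree $2-3\cdot 2^i$.
So the series converges, and it satisfies
\[
\Lambda(t)=\frac{\Lambda(t^2)+t}{t^2-\zeta_0}.
\]
We apply Proposition \ref{prop:descent} over the field $\F_p$, with $P=F=t$, $e=1$ and $\Psi=\Gamma=\Lambda$.
Any nonzero $N\in\F_p[t]$ with $|N|\,|N|_t\,|\langle N\Lambda\rangle|<1/4$ would yield another one with a smaller value of the positive integer $|N|\,|N|_t$.
Hence there is no such $N$.
By \eqref{eqn:cDelta}, $\Delta(t^b\Lambda)\leqslant 2$ for all $b\geqslant 0$.
This holds over $\F_p$, and therefore also over $\K$.

(2) Let $\mathcal{O}$ be the union of $\PP^1(\F_p)$ and the orbit of $\alpha$ under $\mathrm{PGL}_2(\F_p)$.
Put
\[
\Y_0=\{(\alpha-y)/2\ :\ y\in\mathcal{O}\}.
\]
This set contains $\infty$ and has at most $(p+1)+(p^3-p)=p^3+1$ elements.

Fix $b\geqslant 0$, and put $\Theta_b=(-t)^b\Theta$.
Let $Q\neq 0$ and $S$ be polynomials over $\K$ with
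\begin{equation}\label{eqn:approx}
\deg Q+\deg(Q\Theta_b-S)\leqslant -1.
\end{equation}
We shall show that equality holds and that $S(-1)/Q(-1)\in\Y_0$.
This proves (2), since it gives $\Delta(\Theta_b)=1$ and since every convergent satisfies \eqref{eqn:approx}.

Put $\Phi=(-t)^b\Lambda$ and
\[
A=\alpha(-t)^bQ+(t-1)S,\qquad E=Q\Phi-A=(t-1)(Q\Theta_b-S).
\]
Then $\deg Q+\deg E\leqslant 0$, and
\begin{equation}\label{eqn:values}
A(1)=(-1)^b\alpha\,Q(1),\qquad A(-1)=\alpha\,Q(-1)-2S(-1).
\end{equation}
So our goal is to prove that $\deg Q+\deg E=0$ and that $A(-1)/Q(-1)\in\mathcal{O}$.

The convergents $A_j/B_j$ of $\Phi$ are defined over $\F_p$, and $d_{j+1}-d_j\leqslant 2$ by (1).
Lemma \ref{lem:coordinates}, with $H=t$, gives
\[
\begin{pmatrix}A\\Q\end{pmatrix}=M(t)\begin{pmatrix}X\\Y\end{pmatrix},\qquad
M(t)=\begin{pmatrix}A_j&A_{j-1}\\B_j&B_{j-1}\end{pmatrix}\in\mathrm{GL}_2(\F_p[t]),
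\]
with $0\leqslant\deg X<d_{j+1}-d_j$.

Suppose first that $Y\neq 0$.
Then $\deg X+\deg Y=\deg Q+\deg E\leqslant 0$.
So $X$ and $Y$ are constants, and $\deg Q+\deg E=0$.
The matrix $M(-1)M(1)^{-1}\in\mathrm{GL}_2(\F_p)$ sends the nonzero vector $(A(1),Q(1))$ to $(A(-1),Q(-1))$.
By \eqref{eqn:values}, the point $A(-1)/Q(-1)$ lies in the orbit of $\alpha$.

Suppose next that $Y=0$.
Then \eqref{eqn:values} gives
\[
X(1)\bigl(A_j(1)-(-1)^b\alpha B_j(1)\bigr)=0.
\]
The bracket is nonzero, because $\alpha\notin\F_p$ while $A_j(1),B_j(1)\in\F_p$ are not both zero.
Hence $X$ is a nonzero constant multiple of $t-1$, and $d_{j+1}-d_j=2$.
It follows that $\deg Q+\deg E=2+d_j-d_{j+1}=0$.
Also $A(-1)/Q(-1)=A_j(-1)/B_j(-1)$ lies in $\PP^1(\F_p)$.
\end{proof}

\section{Proof of the existence of good residues}\label{sec:good}

\begin{proof}[Proof of Proposition \textup{\ref{prop:good}(1)}]
Let $\mathcal{A}=\K[t]/(R)$.
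For $\eta\in\mathcal{A}$, write $\langle\eta/R\rangle=\sum_{i\geqslant 1}u_it^{-i}$.
The map $\eta\mapsto(u_1,\dots,u_n)$ is a bijection from $\mathcal{A}$ to $\K^n$.
Put $D_0=1$ and
\[
D_s=\det(u_{i+j-1})_{1\leqslant i,j\leqslant s}\qquad(1\leqslant s\leqslant n/2).
\]
Let $\mathcal{B}$ be the set of $\eta$ for which some $D_s$ vanishes.
The determinant $D_s$ equals $D_{s-1}u_{2s-1}$ plus a function of $u_1,\dots,u_{2s-2}$.
So, for each $s$, at most $q^{n-1}$ elements $\eta$ have $D_{s-1}\neq 0$ and $D_s=0$.
Therefore
\[
\#\mathcal{B}\leqslant\tfrac12\,nq^{n-1}.
\]
Also, $\mathcal{A}$ has at most $nq^{n-1}$ non-units, since $R$ has at most $n$ monic irreducible factors.

For $\xi\in\mathcal{A}$, put $\eta_\infty=\xi$.
For $y\in\K$, put $\eta_y=(\xi-y)^{-1}$ when this inverse exists.
Each map $\xi\mapsto\eta_y$ is injective.
Thus, for a given $y$, at most $\frac32nq^{n-1}$ elements $\xi$ have $\ell_y$ a non-unit or $\eta_y\in\mathcal{B}$.
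As $3n\cdot\#\Y<2q$, we can choose $\xi$ such that $\ell_y$ is a unit and $\eta_y\notin\mathcal{B}$ for every $y\in\Y$.
In particular, (G1) holds.

Suppose that (G2) fails for some $y,y',X,Y$, so that $\deg X+\deg Y\leqslant n-2$.
By symmetry, we may assume that $d=\deg Y\leqslant\deg X$.
Then $d+1\leqslant n/2$.
Since $y\neq y'$, we have $\ell_{y'}\ell_y^{-1}=\beta\eta_y+\gamma$ in $\mathcal{A}$ for some $\beta\in\K^\times$ and $\gamma\in\K$.
Hence
\[
Y\eta_y\equiv\beta^{-1}(X-\gamma Y)\pmod R.
\]
The right-hand side has degree at most $n-2-d$.
So the coefficients of $t^{-1},\dots,t^{-d-1}$ in $Y\eta_y/R$ all vanish.
This says that the coefficient vector of $Y$ lies in the kernel of the Hankel matrix of order $d+1$ attached to $\eta_y$.
Thus $D_{d+1}=0$ and $\eta_y\in\mathcal{B}$, contrary to the choice of $\xi$.
\end{proof}

In part (2), the residue $\xi$ is a square root of a constant.
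This makes the conditions for all pairs $y,y'$ follow from a single continued fraction, so no relation between $n$ and $q$ is needed.

\begin{proof}[Proof of Proposition \textup{\ref{prop:good}(2)}]
Let $m=\deg U$, so that $n=2m$.
Put $\mathbb{L}=\K(\sqrt{\zeta})$ and $\Pi=U-W\sqrt{\zeta}$.
The polynomial $W$ is coprime to $R$, and $\xi^2\equiv\zeta\pmod R$.
So there is a surjective homomorphism of $\K[t]$-algebras
\[
\varphi\colon\mathbb{L}[t]\longrightarrow\K[t]/(R),\qquad\sqrt{\zeta}\longmapsto\xi.
\]
Its kernel contains $\Pi$.
Both $\mathbb{L}[t]/(\Pi)$ and $\K[t]/(R)$ have dimension $2m$ over $\K$, so the kernel is exactly $(\Pi)$.

Put $\omega_y=\sqrt{\zeta}-y$ for $y\in\K$, and $\omega_\infty=1$.
Then $\ell_y=\varphi(\omega_y)$ with $\omega_y\in\mathbb{L}^\times$, which proves (G1).

Now let $y\neq y'$, and let $X,Y\in\K[t]$ be nonzero with $X\ell_y\equiv Y\ell_{y'}\pmod R$.
By symmetry, assume that $\deg Y\leqslant\deg X$.
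The element $\omega=\omega_{y'}/\omega_y$ does not lie in $\K$.
Thus $X-\omega Y$ is a nonzero element of the kernel of $\varphi$, and we can write
\[
X-\omega Y=(Z_0+Z_1\sqrt{\zeta})\,\Pi,\qquad Z_0,Z_1\in\K[t].
\]
Comparing degrees gives
\[
\deg X\geqslant m+\max(\deg Z_0,\deg Z_1).
\]
Comparing the coefficients of $\sqrt{\zeta}$ shows that $Z_0W-Z_1U$ is a nonzero constant multiple of $Y$.
Therefore
\begin{equation}\label{eqn:final}
\deg X+\deg Y\geqslant n+\max(\deg Z_0,\deg Z_1)+\deg\Bigl(Z_0\frac{W}{U}-Z_1\Bigr),
\end{equation}
where $Z_0W/U-Z_1\neq 0$.

If $Z_0=0$, or if $\deg Z_0+\deg(Z_0W/U-Z_1)\geqslant 0$, then the right-hand side of \eqref{eqn:final} is at least $n$.
Otherwise, Legendre's theorem shows that $(Z_1,Z_0)$ is a polynomial multiple of a convergent pair $(A_j,B_j)$ of $W/U$.
It is not the last convergent, since $Z_0W/U-Z_1\neq 0$.
By \eqref{eqn:cf},
\[
\deg Z_0+\deg(Z_0W/U-Z_1)\geqslant d_j-d_{j+1}\geqslant -h.
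\]
In every case $\deg X+\deg Y\geqslant n-h$, which is (G2).
\end{proof}

\end{document}
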